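\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.3cm,vmargin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\Gz}{\mathcal G}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Undecidability of higher genus extensions]{Universality of Getzler's equation and undecidability of higher genus extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

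\begin{abstract}
We prove that no algorithm decides whether a polynomial Frobenius supermanifold is the genus zero part of a cohomological field theory, even within one pencil of potentials on a fixed space. The reason is a universality property of Getzler's genus one identity. To any system of linear partial differential equations with polynomial coefficients we attach an explicit Frobenius supermanifold that extends to all genera precisely when the system has a formal solution. As an application, we show that the solutions of the WDVV equations that can be coupled to gravity are not characterized by universal identities in genus zero, and that a polynomial genus zero potential can force the genus one potential to diverge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Witten-Kontsevich theorem \cite{Wit,Kon} determines the intersection numbers of $\psi$-classes on the moduli spaces of curves in all genera. It is the model for a general expectation, that a 2D topological field theory coupled to gravity should be built from its genus zero part, which is a Frobenius manifold \cite{Dub}. Under the assumption of semisimplicity this expectation has become a complete theory. Dubrovin and Zhang obtain the higher genus free energies from the loop equation \cite{DZ01}, Givental gives a formula for them \cite{Giv}, and by Teleman's classification \cite{Tel} a homogeneous Frobenius manifold extends at each semisimple point to a unique homogeneous cohomological field theory (CohFT). The free energies are by now understood in considerable detail. For instance, Shadrin and Wang \cite{SW} identify their leading terms with those of the KdV hierarchy and deduce universal identities in every genus.

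The question from which this theory started is more general. Dubrovin and Zhang open \cite{DZ98} with the problem of selecting the physical solutions among all solutions of the WDVV equations, that is, of understanding how much of the full theory can be built on an arbitrary solution. In the language of Kontsevich and Manin \cite{KM}, the basic form of this problem is the following.
\begin{quote}
\emph{Which Frobenius manifolds are the genus zero part of a CohFT?}
\end{quote}
The natural generality is that of \cite{KM,Man}, where the state space is $\ZZ/2$-graded, as the cohomology of a target variety is. The universal identities, which come from the relations in the cohomology of $\oM_{g,n}$, give necessary conditions. The first of them is Getzler's equation for the genus one potential \cite{Get}. It can always be solved near a semisimple point \cite{DZ98}. At other points it can fail to have a regular solution, see the computations of Strachan \cite{Str} and the examples of Janda \cite[Sect.\,3.7.2]{Jan}. One may hope that a further analysis of the universal identities leads to a criterion for extendability.

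In this paper we prove that there is no effective criterion. To state the result, we call a Frobenius supermanifold \emph{polynomial} if its potential $F$ is a polynomial in the flat coordinates, its unit is flat, and it has a linear Euler field. We say that it \emph{extends} if $F$ is the genus zero potential of some CohFT. The definitions are recalled in Sect.\,\ref{sec:def}.

\begin{theorem}\label{thm:undec}
There is no algorithm that decides whether a polynomial Frobenius supermanifold with rational coefficients extends.

More precisely, let $\mathcal R$ be any recursively enumerable set of positive integers. There is a pencil of polynomial Frobenius supermanifolds with potentials
\[
F_a=F_{(0)}+aF_{(1)},\qquad a\in\CC,
\]
where $F_{(0)},F_{(1)}$ have rational coefficients and the metric, the unit and the Euler field do not depend on $a$, with the following property. For a positive integer $a$, the potential $F_a$ extends if and only if $a\notin\mathcal R$. For $a\notin\ZZ$ it always extends.
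\end{theorem}

For example, there is a pencil whose member $F_a$, for a positive integer $a$, can be coupled to gravity exactly when $a$ is not a prime. The theorem follows from a structural result, which says that Getzler's equation contains the whole formal theory of linear partial differential equations with polynomial coefficients.

\begin{theorem}\label{thm:univ}
Let $\Sigma$ be a finite system of linear, not necessarily homogeneous, partial differential equations with polynomial coefficients. There is an explicit polynomial Frobenius supermanifold $M_\Sigma$, defined over the field of definition of $\Sigma$, for which the following statements are equivalent:
\begin{enumerate}
\item[(a)] $\Sigma$ has a solution in formal power series at the origin;
\item[(b)] Getzler's equation of $M_\Sigma$ has an even formal solution at the origin;
\item[(c)] $M_\Sigma$ extends;
\item[(d)] $M_\Sigma$ extends to a homogeneous CohFT with flat unit that vanishes in all genera $g\geq2$.
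\end{enumerate}
Moreover, $M_\Sigma$ has an extension with a convergent genus one potential if and only if $\Sigma$ has a convergent solution.
\end{theorem}

The state space of $M_\Sigma$ is graded like the cohomology of a closed connected manifold. The Euler field defines a decomposition $V=V^0\oplus\dots\oplus V^{2d}$, in which $V^0$ is spanned by the unit and $V^k$ has parity $k$. With respect to a second Euler field, the CohFT in (d) also satisfies the genus one Virasoro equations (Proposition~\ref{prop:vir}). So the problem remains undecidable if one adds the unit axiom, homogeneity, or these equations to the requirements.

Let us list some consequences for the universal identities.

\begin{corollary}\label{cor:main}
We have:
\begin{enumerate}
\item There is a state space on which the extendable potentials cannot be characterized by any set of polynomial identities in the Taylor coefficients of $F$, nor by any finite Boolean combination of such identities.
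\item Let $\mathcal R$ in Theorem~\ref{thm:undec} be non-recursive. For $a\in\mathcal R$, let $n(a)$ be the least $n$ such that Getzler's equation of $F_a$ has no solution modulo terms of degree $\geq n$. Then $n(a)$ is finite, and it is not bounded by any computable function of $a$.
\item For every $k\geq1$ there is an extendable polynomial Frobenius supermanifold with rational coefficients, with a flat coordinate $x$ and a monomial $\mathsf m$, such that for every extension and every $n\geq 0$ the coefficient of $\mathsf m\,x^n$ in the genus one potential equals $(n!)^k$.
\end{enumerate}
\end{corollary}

The last statement should be compared with the semisimple case, where convergence in genus zero implies convergence in each genus, see \cite{CI}.

The key ingredient of the proofs is a supply of solutions of the WDVV equations that depend on an arbitrary function. If $w_1,\dots,w_4$ are odd coordinates along an isotropic subspace, then
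\[
w_1w_2w_3w_4\cdot H
\]
solves the WDVV equations for \emph{every} even function $H$ on a nondegenerate subspace orthogonal to it. Getzler's equation, in contrast, does impose a condition: it collapses to one scalar equation whose coefficients can be prescribed through $H$.

The other ingredients are known. We use Petersen's description of the even cohomology of $\oM_{1,n}$ \cite{Pet}. We also use the reduction of Hilbert's tenth problem to the formal solvability of a linear equation, which we take from Denef and Lipshitz \cite{DL}. Our potentials are linear in half of the variables, so they live on cotangent bundles of flat F-manifolds. This doubling is standard, see \cite{Dav}, and see \cite{CMS} for related lifts of partial CohFTs. Odd insertions were used earlier by Pandharipande and Zvonkine \cite{PZ} to construct CohFTs with non-tautological values.

It is important to note that odd variables are essential in our construction. We do not settle the decidability of the problem for purely even Frobenius manifolds, and we do not claim that our examples are quantum cohomologies of varieties.

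\subsection*{Organization of the paper}
In Sect.\,\ref{sec:ext} we show that for potentials linear in half of the variables a suitable solution of Getzler's equation gives an extension to all genera. In Sect.\,\ref{sec:univ} we construct $M_\Sigma$ and prove Theorem~\ref{thm:univ}. In Sect.\,\ref{sec:undec} we deduce Theorem~\ref{thm:undec} and Corollary~\ref{cor:main}. Sect.\,\ref{sec:concl} lists some open questions.

\section{Extensions of Frobenius supermanifolds}\label{sec:ext}

\subsection{Frobenius supermanifolds and CohFTs}\label{sec:def}
Let $V$ be a finite-dimensional complex super vector space with an even, supersymmetric, nondegenerate form $\eta$. Choose a homogeneous basis $e_\alpha$, with coordinates $z^\alpha$, and put $z=\sum z^\alpha e_\alpha$.

To avoid signs we use the following convention. A \emph{vector} is an even element of $V\otimes\Lambda$, where $\Lambda$ is a Grassmann algebra on countably many generators. A multilinear identity holds with the Koszul signs if and only if it holds without signs for all vectors. The derivatives of a function or a map $\Phi$ on $V$ are symmetric multilinear maps of vectors, denoted by $\Phi',\Phi'',\dots,\Phi^{(k)}$. We view an even vector field $X$ as a map $V\to V$. Thus $Xg=g'(X)$ for a function $g$, the operator $X'$ is the Jacobian of $X$, and $\dv X=\str X'$. A formal function is \emph{convergent} if the coefficient of each monomial in the odd coordinates is a convergent series.

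A \emph{Frobenius supermanifold} on $(V,\eta)$ is given by an even formal function $F$ without terms of degree $\leq2$ and an even element $e\in V$. Writing $\Phi=\grad F$, one requires that the product
\[
v_1\circ v_2=\Phi''(v_1,v_2)
\]
is associative and has the unit $e$. Associativity is the WDVV equation. It says that $\eta(v_1\circ v_2,v_3\circ v_4)$ is symmetric in all four vectors. A \emph{linear Euler field} of dimension $d$ is a field $E=\sum(1-q_\alpha)z^\alpha\p_\alpha$ such that $EF=(3-d)F$, the unit has $q=0$, and $\eta(e_\alpha,e_\beta)=0$ unless $q_\alpha+q_\beta=d$. We call $1-q_\alpha$ the \emph{weight} of $z^\alpha$ and $2q_\alpha$ the \emph{degree} of $e_\alpha$.

A \emph{CohFT} \cite{KM} is a family of even $S_n$-equivariant maps
\[
\Omega_{g,n}\colon V^{\otimes n}\to H^*(\oM_{g,n},\CC),\qquad 2g-2+n>0,
\]
that satisfies the gluing axioms. That is, the pullback of $\Omega_{g,n}$ under a boundary map is the contraction by $\eta^{-1}$ of $\Omega_{g-1,n+2}$, or of $\Omega_{g_1,n_1+1}\otimes\Omega_{g_2,n_2+1}$. It has a \emph{flat unit} $e$ if $\Omega_{0,3}(v_1,v_2,e)=\eta(v_1,v_2)$ and $\Omega_{g,n+1}(\dots,e)=\pi^*\Omega_{g,n}(\dots)$ for the forgetful map $\pi$. It is \emph{homogeneous} if $\Omega_{g,n}(e_{\alpha_1},\dots,e_{\alpha_n})$ has cohomological degree $2(g-1)d+2\sum q_{\alpha_i}$. Its genus $g$ potential is the even formal function
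\[
\sum_n\frac1{n!}\int_{\oM_{g,n}}\Omega_{g,n}(z,\dots,z).
\]

\subsection{Getzler's equation}
For a vector $v$ put $\Phi_k=\Phi^{(k)}(v,\dots,v)$. For a formal function $G$ define
\begin{align}\label{eq:getzler}
\Gz(v)={}&3G''(\Phi_2,\Phi_2)-4G''\bigl(v,\Phi''(v,\Phi_2)\bigr)
-G'\bigl(\Phi'''(v,v,\Phi_2)\bigr)+2G'\bigl(\Phi''(v,\Phi_3)\bigr)\\
\notag&+\tfrac16\str\Phi'''(v,\Phi_3,\cdot)+\tfrac1{24}\str\Phi''(\Phi_4,\cdot)
-\tfrac14\str\bigl(\Phi'''(v,v,\cdot)^2\bigr).
\end{align}
\emph{Getzler's equation} states that $\Gz(v)=0$ for all $v$, see \cite[(6.1)]{DZ98}. Its seven terms correspond to the seven terms of the $S_4$-invariant relation in $H^4(\oM_{1,4})$ found in \cite{Get}. By the gluing axioms, the genus one potential of any CohFT with genus zero potential $F$ satisfies this equation.

\begin{lemma}\label{lem:unit}
If $G'(e)=0$, then $\Gz(v+\lambda e)=\Gz(v)$ for all $\lambda$.
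\end{lemma}

\begin{proof}
We have $\Phi''(e,v)=v$ and $\Phi^{(k)}(e,\dots)=0$ for $k\geq3$. Hence the three supertraces do not depend on $\lambda$. The derivatives at $\lambda=0$ of the first four terms are
\[
12G''(v,\Phi_2),\qquad -12G''(v,\Phi_2),\qquad -2G'(\Phi_3),\qquad 2G'(\Phi_3),
\]
where we used $G''(e,\cdot)=0$ in the second one. Their sum vanishes for every $v$.
\end{proof}

For a stable graph $\Gamma$ of genus $g$ with $n$ legs, let $\xi_\Gamma\colon\oM_\Gamma\to\oM_{g,n}$ be the gluing map. The following theorem is due to Keel and Kontsevich-Manin in genus zero \cite{Keel,KM}. In genus one it was announced in \cite{Get} and proved by Petersen \cite{Pet}.

\begin{theorem}\label{thm:petersen}
Let $g\leq1$. The classes $\xi_{\Gamma*}[\oM_\Gamma]$ span the even homology of $\oM_{g,n}$. The linear relations among them are spanned by the following ones: choose four half-edges at a vertex of a stable graph, and insert at this vertex the pullback of a WDVV relation from $\oM_{0,4}$ if the vertex has genus zero, or the pullback of Getzler's relation from $\oM_{1,4}$ if it has genus one. The spaces $\oM_{0,n}$ have no odd cohomology.
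\end{theorem}

\subsection{Potentials linear in half of the variables}
Let $V=N\oplus N^*$, where $N$ is a super vector space and $\eta$ is the canonical form for which both summands are isotropic. We write $z=(\nu,p)$ with $\nu\in N$ and $p\in N^*$. Suppose that $e\in N$ and that
\begin{equation}\label{eq:cot}
F=\langle p,\Psi(\nu)\rangle
\end{equation}
is a Frobenius potential, for some map $\Psi\colon N\to N$. Then
\begin{equation}\label{eq:cotgrad}
\Phi(\nu,p)=\bigl(\Psi(\nu),\,\Psi'(\nu)^*p\bigr).
\end{equation}

\begin{proposition}\label{prop:extend}
Let $G$ be an even formal function on $N$ with $G(0)=0$ and $G'(e)=0$, whose pullback to $V$ satisfies Getzler's equation. Then there is a CohFT with flat unit that has the potentials $F$ and $G$ in genus zero and one, and vanishes in all genera $g\geq2$. It is homogeneous for every linear Euler field $E$ with $EG=0$.
\end{proposition}

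\begin{proof}
Let $\Gamma$ be a stable graph of genus $g\leq1$ with $n$ legs. Place $F^{(k)}(0)$ at each $k$-valent vertex of genus zero and $G^{(k)}(0)$ at a $k$-valent vertex of genus one, and contract along the edges with $\eta^{-1}$. This gives an even tensor $I_\Gamma\colon V^{\otimes n}\to\CC$.

Pulling a relation back under a forgetful map distributes the new legs over its vertices in all possible ways, which is the Leibniz rule. So the rule $\Gamma\mapsto I_\Gamma$ sends each relation of Theorem~\ref{thm:petersen} to a contraction of a Taylor coefficient of the WDVV equation or of Getzler's equation, that is, to zero. By Poincar\'e duality there is a unique map $\Omega_{g,n}\colon V^{\otimes n}\to H^{\rm even}(\oM_{g,n},\CC)$ with
\[
\int_{\oM_\Gamma}\xi_\Gamma^*\Omega_{g,n}=I_\Gamma\qquad\text{for all }\Gamma.
\]
It is $S_n$-equivariant, and the graphs without edges show that the potentials are $F$ and $G$. Put $\Omega_{g,n}=0$ for $g\geq2$. We check the axioms.

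\emph{Gluing for $g\leq1$.} The source of a boundary map is either $\oM_{0,n+2}$ or a product of two moduli spaces, at least one of which has genus zero. By Theorem~\ref{thm:petersen} its even homology is spanned by products of strata. Both sides of the gluing axiom are even classes, and on such a product both give $I_\Gamma$ for the glued graph $\Gamma$.

\emph{Gluing for $g\geq2$.} We claim that $\Omega_{1,n}$ vanishes as soon as one argument lies in $N^*$. Take the arguments in $N\cup N^*$, and expand each $\eta^{-1}$ in $I_\Gamma$ into its parts in $N\otimes N^*$ and $N^*\otimes N$. In a nonzero term, each vertex of genus zero has exactly one half-edge labelled by $N^*$, a vertex of genus one has none, and each edge has exactly one. A stable graph of genus one has as many vertices of genus zero as it has edges. Thus no leg is labelled by $N^*$, which proves the claim. It follows that the contractions of $\Omega_{1,n+2}$ and of $\Omega_{1,n_1+1}\otimes\Omega_{1,n_2+1}$ by $\eta^{-1}$ vanish. Every other instance of the axioms with $g\geq2$ involves a factor of genus at least two, so both sides are zero.

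\emph{Unit.} Let $\Gamma$ have $n+1$ legs, where $g\le 1$ and $2g-2+n>0$. If the last leg is attached to a trivalent vertex of genus zero, then $\pi\circ\xi_\Gamma=\xi_{\Gamma'}$ for the graph $\Gamma'$ obtained by forgetting this leg and stabilizing, and $I_\Gamma(\dots,e)=I_{\Gamma'}(\dots)$. Otherwise $\pi\circ\xi_\Gamma$ has fibres of positive dimension, and $I_\Gamma(\dots,e)=0$, because $G'(e)=0$ and $F^{(k)}(e,\dots)=0$ for $k\geq4$. Hence $\Omega_{g,n+1}(\dots,e)$ and $\pi^*\Omega_{g,n}$ agree on all strata.

\emph{Homogeneity.} In a nonzero term of $I_\Gamma$, the sum of the $q_\alpha$ is $d+k-3$ at a $k$-valent vertex of genus zero, $k$ at a $k$-valent vertex of genus one, and $d$ on an edge. So the sum over the legs is $(1-g)d+\dim\oM_\Gamma$, as required.
\end{proof}

\section{Universality of Getzler's equation}\label{sec:univ}
In this section we prove Theorem~\ref{thm:univ}. We first attach a Frobenius supermanifold to an arbitrary vector field and compute its Getzler's equation. Then we choose the vector field so as to obtain a given linear system.

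\subsection{A family of solutions of the WDVV equations}
Let $W$ be a purely odd space with coordinates $w_1,\dots,w_4$, and put
\[
\omega(w)=w_1w_2w_3w_4 .
\]
We evaluate $\omega$ and its derivatives on the $W$-components of vectors. The derivative $\omega^{(j)}$ has degree $4-j$ in $w$, and any polynomial of degree at least five in $w$ vanishes.

\begin{lemma}\label{lem:omega}
For $0\leq j\leq4$ and any vectors $v_1,\dots,v_4$ we have
\[
\omega^{(j)}(v_1,\dots,v_j)\,\omega^{(4-j)}(v_{j+1},\dots,v_4)=(-1)^j\,\omega(w)\,\omega^{(4)}(v_1,v_2,v_3,v_4).
\]
\end{lemma}

\begin{proof}
Let $u,v$ be vectors in $W$. Each $w_i+u_i$ is odd, so it is annihilated by $\omega(w+u)$. Therefore
\[
\omega(w+u)\,\omega(w+v)=\omega(w+u)\,\omega(v-u).
\]
The part of the right-hand side of total degree four in $(u,v)$ is $\omega(w)\,\omega(v-u)$. Comparing the parts of bidegree $(j,4-j)$ gives the identity for $v_1=\dots=v_j=u$ and $v_{j+1}=\dots=v_4=v$. The general case follows by polarization.
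\end{proof}

Let $S$ be a super vector space and let $X$ be an even polynomial vector field on $S$. Put $N=\CC e\oplus W\oplus S$, write its points as $\nu=te+w+s$, and define
\begin{equation}\label{eq:Psi}
\Psi(\nu)=\tfrac12t^2e+t\,(w+s)+\omega(w)\,X(s).
\end{equation}
Denote by $F_X$ the polynomial \eqref{eq:cot} on $V=N\oplus N^*$.

\begin{proposition}\label{prop:wdvv}
For every $X$, the polynomial $F_X$ is a Frobenius potential with the unit $e$.
\end{proposition}

\begin{proof}
Let $e^*\in N^*$ be the basis vector dual to $e$, and let $V'=W\oplus S\oplus W^*\oplus S^*$. The terms of $F_X$ that contain $t$ make $e$ the unit. The remaining term is $f=\omega(w)H$, where $H=\langle p,X(s)\rangle$ is a function on $S\oplus S^*$. For $v_1,v_2\in V'$ we have
\[
v_1\circ v_2=\eta(v_1,v_2)\,e^*+v_1\star v_2,\qquad v_1\star v_2=\grad f''(v_1,v_2)\in V',
\]
and $e^*$ annihilates $V'\oplus\CC e^*$. So it suffices to show that $\eta(v_1\star v_2,v_3\star v_4)$ is symmetric for $v_i\in V'$.

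The products $v_i\star v_j$ lie in $S\oplus S^*\oplus W^*$, and $W^*$ is orthogonal to this subspace. The component of $v_1\star v_2$ in $S\oplus S^*$ is $\omega''(v_1,v_2)\grad H$, which has degree two in $w$, plus terms of degree at least three in $w$. Thus
\[
\eta(v_1\star v_2,v_3\star v_4)=\omega''(v_1,v_2)\,\omega''(v_3,v_4)\,\eta(\grad H,\grad H).
\]
This is symmetric by Lemma~\ref{lem:omega}.
\end{proof}

\subsection{Reduction of Getzler's equation}
Consider the following scalar equation for an even formal function $g$ on $S$:
\begin{equation}\label{eq:reduced}
6\,g''(X,X)-6\,g'\bigl(X'(X)\bigr)=\str\bigl((X')^2\bigr).
\end{equation}

\begin{proposition}\label{prop:reduce}
Assume that $\dv X=0$.
\begin{enumerate}
\item If $G$ satisfies Getzler's equation of $F_X$, then $g=G|_S$ satisfies \eqref{eq:reduced}.
\item If $g$ satisfies \eqref{eq:reduced}, then its pullback under the projection $V\to S$ satisfies Getzler's equation of $F_X$.
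\end{enumerate}
\end{proposition}

\begin{proof}
We compute $\Gz(v)$, for an arbitrary $G$, at $p=0$ and for $v\in W\oplus S$. By \eqref{eq:cotgrad}, at $p=0$ the derivatives of $\Phi$ along $N$ coincide with those of $\Psi$. Each operator under a supertrace in \eqref{eq:getzler} is then the direct sum of an operator on $N$ and its adjoint on $N^*$. So each supertrace is twice the supertrace $\str_N$ over $N$.

Put $Y=\omega X$ and $Y_k=Y^{(k)}(v,\dots,v)\in S$. Since $v$ and the $Y_k$ have no component along $e$, the quadratic part of $\Psi$ contributes only the map $e\mapsto Y_4$ to the operator $\Psi''(Y_4,\cdot)$. This does not affect the supertrace. We may therefore replace $\Psi$ by $Y$. As $Y$ takes values in $S$, the supertraces can be computed on $S$.

Put $\omega_j=\omega^{(j)}(v,\dots,v)$. For $s_1,\dots,s_l\in S$ the Leibniz rule gives
\[
Y^{(k+l)}(v,\dots,v,s_1,\dots,s_l)=\omega_k\,X^{(l)}(s_1,\dots,s_l)+(\text{multiples of }\omega_j\text{ with }j<k).
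\]
We have $\omega_i\omega_j=0$ for $i+j<4$. Consequently
\begin{align*}
G''(Y_2,Y_2)&=\omega_2^2\,G''(X,X), &
Y''(v,Y_2)&=0,\\
Y'''(v,v,Y_2)&=\omega_2^2\,X'(X), &
Y''(v,Y_3)&=\omega_1\omega_3\,X'(X),\\
\str_N Y'''(v,Y_3,\cdot)&=\omega_1\omega_3\,X(\dv X)=0, &
\str_N Y''(Y_4,\cdot)&=\omega_0\omega_4\,X(\dv X)=0,
\end{align*}
and
\[
\str_N\bigl(Y'''(v,v,\cdot)^2\bigr)=\omega_2^2\,\str\bigl((X')^2\bigr).
\]
By Lemma~\ref{lem:omega}, $\omega_2^2=-\omega_1\omega_3=24\,\omega(w)\,\omega(v)$. Substituting into \eqref{eq:getzler}, we obtain
\begin{equation}\label{eq:collapse}
\Gz(v)=12\,\omega(w)\,\omega(v)\,\Bigl(6\,G''(X,X)-6\,G'\bigl(X'(X)\bigr)-\str\bigl((X')^2\bigr)\Bigr).
\end{equation}
The first statement follows by setting $t=0$ and taking the coefficient of $\omega(w)\,\omega(v)$.

Now let $G$ be the pullback of a solution $g$. The linear maps $(\nu,p)\mapsto(\nu,\lambda p)$ preserve $G$, and they commute with $\Phi$ by \eqref{eq:cotgrad}. Hence $\Gz$ is invariant under the simultaneous rescaling of $p$ and of the $N^*$-component of $v$, so it depends on neither of them. By Lemma~\ref{lem:unit} it does not depend on the $e$-component of $v$ either. Thus $\Gz$ is given by \eqref{eq:collapse}, and it vanishes.
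\end{proof}

\subsection{Encoding a linear system}\label{sec:encode}
Let $\Sigma$ be a system in the even independent variables $x=(x_1,\dots,x_\kappa)$. Introducing derivatives of the unknown functions as new unknowns, we bring it to the form
\begin{equation}\label{eq:system}
\sum_{k=1}^m\bigl(C_{rk}+b_{rk}\bigr)\phi_k=f_r,\qquad r=1,\dots,\ell.
\end{equation}
Here the $C_{rk}$ are polynomial vector fields, and $b_{rk}$, $f_r$ are polynomials. This does not change the existence of formal or of convergent solutions. Adding an unknown that does not occur in the equations, we may assume that $m$ is odd.

The first step is to pack \eqref{eq:system} into a single equation. Let $S_0$ be the space with the even coordinates $x,u_1,u_2$ and the odd coordinates $\xi_1,\dots,\xi_\ell$, $\zeta_1,\dots,\zeta_m$. Put $\zeta=\zeta_1\cdots\zeta_m$, and let $\hat\zeta_k=(-1)^{k-1}\prod_{j\neq k}\zeta_j$, so that $\zeta_j\hat\zeta_k=\delta_{jk}\zeta$. Define
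\begin{align*}
Z&=\sum_{r,k}\xi_r\zeta_k\Bigl(C_{rk}+b_{rk}\,u_1\p_{u_1}-(\dv C_{rk}+b_{rk})\,u_2\p_{u_2}\Bigr),\\
h&=u_1\sum_r\xi_r\,\zeta\,f_r .
\end{align*}
Both $Z$ and $h$ are even, and $\dv Z=0$. To formal series $\phi_1(x),\dots,\phi_m(x)$ we associate the even function
\begin{equation}\label{eq:gphi}
g_\phi=u_1\sum_k\phi_k(x)\,\hat\zeta_k .
\end{equation}

\begin{lemma}\label{lem:pack}
We have $Zg_\phi=h$ if and only if $\phi$ solves \eqref{eq:system}. If $g$ is any formal solution of $Zg=h$, then the coefficients of the monomials $u_1\hat\zeta_k$ in $g$ form a solution of \eqref{eq:system}.
\end{lemma}

\begin{proof}
The first statement follows from
\[
Zg_\phi=u_1\sum_r\xi_r\,\zeta\sum_k(C_{rk}+b_{rk})\phi_k .
\]
Grade the functions by their degrees in $\xi$, in $\zeta_1,\dots,\zeta_m$, in $u_1$ and in $u_2$. The operator $Z$ is homogeneous of degree $(1,1,0,0)$, and $h$ has degree $(1,m,1,0)$. So the component of a solution $g$ of degree $(0,m-1,1,0)$ is again a solution. This component has the form \eqref{eq:gphi}.
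\end{proof}

The second step is to obtain $Zg=h$ from \eqref{eq:reduced}. Let $S$ be obtained from $S_0$ by adding even coordinates $y_0,y_1,y_2$ and odd coordinates $\theta_1,\dots,\theta_4$. We also add dummy coordinates, on which nothing will depend, so that the even dimension of $S$ exceeds its odd dimension by three. (They are needed only in Proposition~\ref{prop:vir}.) Put $\rho=\theta_1\theta_2$, $\sigma=\theta_3\theta_4$, and
\begin{equation}\label{eq:X}
A=\p_{y_0}-3h\,y_1\p_{y_2},\qquad B=y_0Z+y_2\p_{y_1},\qquad X=\rho A+\sigma B .
\end{equation}
All components of $X$ are along even coordinates, and $\dv X=0$.

\begin{lemma}\label{lem:X}
If $g$ solves \eqref{eq:reduced} for the vector field \eqref{eq:X}, then $Z(g|_{S_0})=h$. Conversely, if an even function $g$ on $S_0$ satisfies $Zg=h$, then its pullback to $S$ solves \eqref{eq:reduced}.
\end{lemma}

\begin{proof}
The field $X$ has no components along the $\theta_i$. So $\rho$ and $\sigma$ behave in \eqref{eq:reduced} as even constants with $\rho^2=\sigma^2=0$, and we get
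\begin{gather*}
g''(X,X)=2\rho\sigma\,g''(A,B),\qquad X'(X)=\rho\sigma\bigl(B'(A)+A'(B)\bigr),\\
\str\bigl((X')^2\bigr)=2\rho\sigma\str(A'B').
\end{gather*}
Differentiating the components of $B$ along $A$, and those of $A$ along $B$, we find
\[
B'(A)=Z-3h\,y_1\p_{y_1},\qquad A'(B)=-3\bigl(h\,y_2+y_0y_1\,Zh\bigr)\p_{y_2}.
\]
The operator $A'$ takes values in the line spanned by $\p_{y_2}$, and
\[
A'B'(\p_{y_2})=A'(\p_{y_1})=-3h\,\p_{y_2}.
\]
Hence $\str(A'B')=-3h$, and \eqref{eq:reduced} is equivalent to
\[
\rho\sigma\Bigl(Zg-h-2g''(A,B)-3h\,y_1\p_{y_1}g-3\bigl(h\,y_2+y_0y_1\,Zh\bigr)\p_{y_2}g\Bigr)=0 .
\]
The last three terms in the bracket vanish at $y_0=y_1=y_2=0$, since $B$ vanishes there. This proves the first statement. They vanish identically if $g$ does not depend on $y_0,y_1,y_2$, since $A$ has components only along $y_0$ and $y_2$. This proves the second one.
\end{proof}

\subsection{Proof of the universality theorem}
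Let $M_\Sigma$ be the Frobenius supermanifold with the potential $F_X$, where $X$ is given by \eqref{eq:X}. To define its Euler field, put $d=m+1$ and assign the following weights to the coordinates on $N$:
\[
\begin{array}{c|l}
1& t\\[2pt]
\tfrac12& w_1,\ w_2,\ w_3,\ \theta_1,\ \theta_3,\ \zeta_1,\dots,\zeta_m,\ \text{odd dummy coordinates}\\[2pt]
0& x_1,\dots,x_\kappa,\ u_2,\ y_0,\ y_1,\ y_2,\ \text{even dummy coordinates}\\[2pt]
-\tfrac12& w_4,\ \theta_2,\ \theta_4,\ \xi_1,\dots,\xi_\ell\\[2pt]
\tfrac{1-m}2& u_1
\end{array}
\]
If a coordinate has weight $\lambda$, give the dual coordinate on $N^*$ the weight $2-d-\lambda$. Then $\omega$ has weight one, the functions $\rho,\sigma,h,g_\phi$ have weight zero, and the vector fields $Z$ and $X$ preserve weights. Therefore $F_X$ has weight $3-d$, and we obtain a linear Euler field $E$ with $Eg_\phi=0$.

The basis vectors of $N$ other than $e$ have degree $1$, $2$, $3$ or $m+1$, and their duals have the complementary degrees with respect to $2d=2m+2$. So $V$ is concentrated in degrees $0,\dots,2d$, the parity is the degree modulo two, and $V^0=\CC e$.

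\begin{proof}[Proof of Theorem~\ref{thm:univ}]
The implication (d)$\Rightarrow$(c) is trivial. The implication (c)$\Rightarrow$(b) holds because the genus one potential of a CohFT satisfies Getzler's equation.

Assume (b), and let $G$ be a solution. By Proposition~\ref{prop:reduce} and Lemma~\ref{lem:X} we have $Z(G|_{S_0})=h$. By Lemma~\ref{lem:pack}, the coefficients of the monomials $u_1\hat\zeta_k$ in $G|_{S_0}$ solve \eqref{eq:system}. This proves (a).

Assume (a), and let $\phi$ solve \eqref{eq:system}. By Lemmas~\ref{lem:pack} and~\ref{lem:X} and Proposition~\ref{prop:reduce}, the pullback $G$ of $g_\phi$ to $V$ satisfies Getzler's equation. It depends only on the coordinates on $S_0$, it vanishes at the origin, and $EG=0$. Now Proposition~\ref{prop:extend} gives (d).

Finally, both passages, from $G$ to $\phi$ and from $\phi$ to $G$, preserve convergence.
\end{proof}

\subsection{Virasoro equations}
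In the Dubrovin-Zhang approach the higher genus theory is selected by the Virasoro constraints. In genus one they lead to the following equations on the Frobenius manifold, see \cite[(4.42)]{DZ99} and \cite[Theorem 3.9]{Liu}; we replace the traces by supertraces:
\begin{equation}\label{eq:vir}
G'\bigl(E^{\circ k}\bigr)=-\frac14\sum_{i+j=k-1}\str\bigl(\mu\,U^i\mu\,U^j\bigr)+\str\bigl(K_k\circ\,\cdot\,\bigr),\qquad k\geq1.
\end{equation}
Here $U=E\circ$, $\mu e_\alpha=(q_\alpha-d/2)e_\alpha$, and the $K_k$ are explicit vector fields whose form we do not need.

The potential of $M_\Sigma$ admits a second linear Euler field $\widetilde E$, of dimension $2$. It gives weight one to $t$ and $w_1$, weight zero to all other coordinates on $N$, and the opposite weights to the dual coordinates.

\begin{proposition}\label{prop:vir}
If $\Sigma$ has a formal solution, then the CohFT constructed in the proof of Theorem~\ref{thm:univ} is homogeneous for $\widetilde E$, and its genus one potential satisfies \eqref{eq:vir} for $\widetilde E$.
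\end{proposition}

\begin{proof}
Since $G$ depends only on the coordinates on $S$, we have $\widetilde EG=0$, and homogeneity follows from Proposition~\ref{prop:extend}. We show that each term of \eqref{eq:vir} vanishes.

By \eqref{eq:cotgrad}, the subspace $N^*$ is an ideal at every point, and the product on $V/N^*=N$ is $\Psi''$. The image of $\widetilde E$ in $N$ is $te+w_1\p_{w_1}$. As $w_1^2=0$, the image of $\widetilde E^{\circ k}$ is $t^ke+kt^{k-1}w_1\p_{w_1}$, which annihilates $G$.

By duality, each supertrace in \eqref{eq:vir} is twice the supertrace on $V/N^*$. Multiplication by a vector $v=v_0e+v'$, with $v'\in W\oplus S$, preserves the flag $S\subset W\oplus S\subset N$. It acts on $N/(W\oplus S)$ and on $(W\oplus S)/S$ by the scalar $v_0$, and on $S$ by $v_0+(\omega X)''(v',\cdot)$. Its supertrace is $v_0$ times the superdimension of $N$, plus the derivative of $\omega\dv X$ along $v'$. Both summands are zero, the first one by the choice of the dummy coordinates.

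Finally, $\mu$ preserves the same flag. It equals $-1$ on the even vector $e$ and on the odd vector $\p_{w_1}$, and it vanishes on the other basis vectors of $N$. Hence $\str(\mu U^i\mu U^j)=2t^{i+j}(1-1)=0$.
\end{proof}

\section{Undecidability and universal identities}\label{sec:undec}
We use the negative solution of Hilbert's tenth problem by Davis, Putnam, Robinson and Matiyasevich in the following form \cite{Put,Mat}. For every recursively enumerable set $\mathcal R$ of positive integers there is a polynomial $P\in\ZZ[n_1,\dots,n_\kappa]$ such that $\mathcal R$ is the set of positive values of $P$ on $\ZZ_{\geq0}^\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Following \cite{DL}, consider the equation
\begin{equation}\label{eq:DL}
\Sigma_a:\qquad\prod_{i=1}^\kappa(1-x_i)\cdot\bigl(P(x_1\p_{x_1},\dots,x_\kappa\p_{x_\kappa})-a\bigr)\phi=1 .
\end{equation}
A formal series $\phi=\sum c_nx^n$ solves it if and only if $(P(n)-a)\,c_n=1$ for all $n\in\ZZ_{\geq0}^\kappa$. So $\Sigma_a$ has a formal solution if and only if $a\notin P(\ZZ^\kappa_{\geq0})$.

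In the first order form \eqref{eq:system} of $\Sigma_a$, the parameter $a$ occurs in a single coefficient $b_{rk}$, which is affine in $a$. Thus $Z$, $X$ and the potential $F_a$ of $M_{\Sigma_a}$ are affine in $a$, with rational coefficients. The space $V$, the metric, the unit and the Euler field do not depend on $a$. By Theorem~\ref{thm:univ}, the potential $F_a$ extends if and only if $a\notin P(\ZZ^\kappa_{\geq0})$. This proves the second statement of the theorem. The first one follows by taking a set $\mathcal R$ that is not recursive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) Take the pencil of Theorem~\ref{thm:undec} for an infinite set $\mathcal R$. A polynomial in the Taylor coefficients that vanishes on all extendable potentials vanishes on $F_a$ for $a\notin\ZZ$. Hence it vanishes on all $F_a$, including those that do not extend. A finite Boolean combination of polynomial identities defines a finite or a cofinite set of values $a\in\CC$, whereas the set of $a$ for which $F_a$ extends is infinite and has an infinite complement.

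(2) Getzler's equation is a system of linear equations for the Taylor coefficients of $G$, each of which involves finitely many unknowns. If such a system has no solution, then a finite linear combination of its equations reads $0=1$. By Theorem~\ref{thm:univ} this is the case for $a\in\mathcal R$, so $n(a)$ is finite. For a given $n$, solvability modulo terms of degree $\geq n$ is a finite linear problem over $\mathbb Q$. A computable bound for $n(a)$ would therefore decide membership in $\mathcal R$.

(3) Take for $\Sigma$ the equation $\phi-x\,(x\p_x+1)^k\phi=1$, and let $\phi_1=\phi$ in \eqref{eq:system}. Its only formal solution is $\sum(n!)^kx^n$. So $M_\Sigma$ extends. By the proof of Theorem~\ref{thm:univ}, for every extension this series is the coefficient of $u_1\hat\zeta_1$ in the restriction of the genus one potential to $S_0$.
\end{proof}

\begin{remark}
The passage from a Diophantine equation to a Frobenius supermanifold is explicit. Applying it to an equation whose solutions encode proofs of a contradiction in ZFC, one obtains a polynomial Frobenius supermanifold with rational coefficients that extends if and only if ZFC is consistent.
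\end{remark}

\section{Conclusion}\label{sec:concl}
We have shown that, for $\ZZ/2$-graded state spaces, the selection problem of Dubrovin and Zhang has no algorithmic solution. This is not caused by our incomplete knowledge of the tautological relations in higher genus. In our examples a single known identity, Getzler's equation, decides the existence of the theory in all genera. What cannot be decided is whether this identity has a solution. An effective criterion for extendability must therefore rest on an additional hypothesis, such as semisimplicity.

It is natural to ask what happens for purely even Frobenius manifolds. Our argument relies on the zero divisors of the Grassmann algebra in Lemmas~\ref{lem:omega}, \ref{lem:pack} and~\ref{lem:X}, and it does not apply to them. We also do not know whether the problem of extending a given theory from genus $g-1$ to genus $g$ is undecidable for $g\geq2$. The obstructions there are nonlinear in the lower genus potentials, and our proof would need a complete description of the relations in the role of Theorem~\ref{thm:petersen}.

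Finally, the quantum cohomology of a smooth projective variety always extends, by the existence of the Gromov-Witten classes. It would be interesting to find a property of its genus zero part, weaker than semisimplicity, that explains this fact and excludes the examples constructed here.

\end{document}
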